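\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
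\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Morita equivalences of Hecke algebras]
{Morita equivalences of Hecke algebras and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld proved that a Morita equivalence between a Bernstein block of a reductive
$p$-adic group and an extended affine Hecke algebra passes to the Schwartz and the
reduced $C^*$-completions, if it belongs to a system of equivalences for Levi subgroups
that satisfies a list of compatibilities. We replace that list by one necessary and
sufficient condition: the equivalence must match the irreducible tempered modules.

Between twisted affine Hecke algebras, every such equivalence turns out to come from an
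isomorphism that matches the standard bases up to phases. Hence it also preserves
unitarity and Plancherel measures.

Finally we drop all conditions, and classify twisted affine Hecke algebras with positive
parameters up to Morita equivalence. In the absence of components of type $\tilde A_1$
and $\tilde C_2$, Morita equivalent algebras have isomorphic completions. For both
excluded types there are counterexamples.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a Bernstein block $\Rep(G)^\fs$ of smooth complex representations of a connected
reductive group $G$ over a non-archimedean local field $F$. It is the module category of
a summand $\cH(G)^\fs$ of the Hecke algebra of $G$. Harmonic analysis takes place in two
completions of that summand, the Schwartz algebra $\cS(G)^\fs$ and the reduced
$C^*$-algebra $C_r^*(G)^\fs$. An affine Hecke algebra $\cH$ with positive parameters has
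analogous completions $\cS(\cH)$ and $C_r^*(\cH)$. Given an equivalence
\[
\Phi : \Rep(G)^\fs \to \Mod(\cH),
\]
one would like to know how much of the analysis it carries along.

The main theorem of Solleveld's paper \cite{Sol1} says that $\Phi$ induces Morita
equivalences of both completions, under three groups of conditions. Equivalences must also
be given for the relevant Levi subgroups, compatibly with parabolic induction and
restriction. They must match Levi subgroups with parabolic subalgebras and positive roots
with positive roots. Lastly, the finite groups by which the Hecke algebras are extended are
restricted. Our first result identifies the exact condition. All equivalences in this paper
are $\C$-linear. We say that $\Phi$ \emph{preserves temperedness} if it restricts to a
bijection between the irreducible tempered modules on the two sides.

\begin{thmintro}\label{thm:1} \textup{(see Theorem \ref{thm:ext})} \\
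Let each of $A$ and $B$ be either a Bernstein block $\cH(G)^\fs$ of a reductive $p$-adic
group, or an extended or twisted affine Hecke algebra with positive parameters. For a Morita
equivalence $\Phi$ between $A$ and $B$ the following are equivalent:
\enuma{
\item $\Phi$ preserves temperedness;
\item $\Phi$ extends to a Morita equivalence between $\cS(A)$ and $\cS(B)$;
\item $\Phi$ extends to a Morita equivalence between $C_r^*(A)$ and $C_r^*(B)$.}
\end{thmintro}

The conditions of \cite{Sol1} imply (a), by \cite[\S 3.2]{Sol1}. Theorem \ref{thm:1} also
applies directly to blocks of two different groups, and its proof uses no types.

In \cite{Sol1} it is left open what such an equivalence does with unitary representations
that are not tempered. We answer this by finding all the equivalences in question. The
twisted affine Hecke algebras defined in Section \ref{sec:AHA} have a basis $\{N_w\}$
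indexed by a crystallographic group. An isomorphism is called \emph{standard} if it comes
from an isomorphism of these groups that respects simple reflections and parameters, up to
scalars of modulus one. It then preserves the involutions and the traces.

\begin{thmintro}\label{thm:2} \textup{(see Theorem \ref{thm:rigid})} \\
A Morita equivalence between twisted affine Hecke algebras preserves temperedness if and
only if it is induced by a standard isomorphism. In that case it matches all unitary modules
and the Plancherel measures.
\end{thmintro}

The Iwahori--Matsumoto involution shows that not every equivalence extends to the
completions. One may still hope that the mere existence of an equivalence forces the
completions to be Morita equivalent. This fails for the Iwahori-spherical blocks of
$\mathrm{SL}_2(F)$ and $\mathrm{Sp}_4(F)$, because in the types $\tilde A_1$ and
$\tilde C_2$ the parameters can be moved without changing the algebra
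(Example \ref{ex:counter}). We use that freedom to bring $\cH$ into a normal form
$\cH^\flat \cong \cH$, and we show that there are no other coincidences.

\begin{thmintro}\label{thm:3} \textup{(see Theorem \ref{thm:class})} \\
Twisted affine Hecke algebras $\cH$ and $\cH'$ are Morita equivalent if and only if there is
a standard isomorphism between their normal forms. If they are Morita equivalent and neither
has a component of type $\tilde A_1$ or $\tilde C_2$, then there is a standard isomorphism
$\cH \to \cH'$, so $\cS(\cH) \cong \cS(\cH')$ and $C_r^*(\cH) \cong C_r^*(\cH')$.
\end{thmintro}

To apply Theorems \ref{thm:2} and \ref{thm:3} to $G$, we need a type for $\fs$ whose Hecke
algebra, with its involution and trace, is a twisted affine Hecke algebra $\cH_\fs$. We call
this a \emph{Hecke model}. By recent preprints of Nie \cite{Nie1,Nie2} every block has one,
see Section \ref{sec:types}.

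\begin{thmintro}\label{thm:4} \textup{(see Theorem \ref{thm:group})} \\
Suppose that $\fs$ has a Hecke model $\cH_\fs$, and let $\Phi : \Rep(G)^\fs \to \Mod(\cH)$
be any equivalence, with $\cH$ a twisted affine Hecke algebra.
\enuma{
\item If $\Phi$ preserves temperedness, then it matches the irreducible unitary
representations and, up to a constant factor, the Plancherel measures.
\item If $\cH$ and $\cH_\fs$ have no components of type $\tilde A_1$ or $\tilde C_2$, then
$\cS(G)^\fs$ and $C_r^*(G)^\fs$ are Morita equivalent to $\cS(\cH)$ and $C_r^*(\cH)$
respectively, without any condition on $\Phi$.}
\end{thmintro}

We turn to related work. Presentations of Hecke algebras of types were obtained by Morris
\cite{Mor} in depth zero, by Adler, Fintzen, Mishra and Ohara \cite{AFMO1,AFMO2} for tame
groups, and by Nie in general. The equivalence defined by such a type preserves temperedness
and Plancherel measures \cite{BHK}, and by a preprint of Ciubotaru \cite{Ciu} it preserves
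unitarity. For Bernstein's progenerators, temperedness is treated in \cite{Sol2}. Each of
these results concerns one particular equivalence, whereas ours concern all of them. Theorems
\ref{thm:1}--\ref{thm:3} do not depend on these papers. The K-theory of $C_r^*(G)$, which
motivated \cite{Sol1}, has meanwhile been determined in \cite{Sol3} and \cite{ClCr}.

Theorem \ref{thm:3} includes the isomorphism problem for affine Hecke algebras with positive
parameters. For equal parameters that problem was studied by Yan \cite{Yan} in type
$\tilde A_2$ and by Yu \cite{Yu} in type $A$. Shoji and Xi \cite{ShXi} showed that, apart
from a few cases, an affine Hecke algebra with equal parameters $q \neq 1$ is not isomorphic
to the corresponding group algebra. Aubert, Baum, Plymen and Solleveld \cite[\S 9]{ABPS}
conjectured that for $|q| \neq 1$ the two are not even Morita equivalent, as soon as the root
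system has a component of rank at least two. For $q \in \R_{>0}$ this follows from Theorem
\ref{thm:3}. We do not treat other complex parameters.

The paper is arranged as follows. In Sections \ref{sec:AHA} and \ref{sec:group} we describe
the Schwartz topology in terms of the tempered dual alone. Section \ref{sec:AHA} also
determines the structure of a twisted affine Hecke algebra in codimension one over its
centre, by Lusztig's localization method \cite{Lus}. In Section \ref{sec:Morita} we prove
Theorems \ref{thm:1} and \ref{thm:2}, the latter with a Brauer group argument and a
computation of invertible bimodules in the style of Fr\"ohlich \cite{Fro}. In Section
\ref{sec:class} we reduce Theorem \ref{thm:3} to a statement about polynomial automorphisms
of the centre. The centre is also the main tool in \cite{Yan,Yu}. Section \ref{sec:types}
contains the proof of Theorem \ref{thm:4}.

\section{Affine Hecke algebras}\label{sec:AHA}

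Let $W^e$ be a discrete cocompact group of isometries of a Euclidean affine space. Let
$\Lambda = \{t_x\}$ be its lattice of translations and put $W = W^e/\Lambda$. Let $W^\af$ be
a normal subgroup of $W^e$ generated by reflections. It is a product, possibly empty, of
irreducible affine Weyl groups, which we call the components. An alcove determines a set $S$
of Coxeter generators and a decomposition $W^e = W^\af \rtimes \Omega$. Let $q$ be a
$W^e$-invariant function from the reflections of $W^\af$ to $\R_{>1}$. The Hecke algebra
$\cH^\af$ of $(W^\af,S)$ is defined by the braid relations and
\[
(N_s - q(s)^{1/2})(N_s + q(s)^{-1/2}) = 0 \qquad (s \in S).
\]
Let $\natural : \Omega^2 \to S^1$ be a normalized 2-cocycle which is a coboundary on a
subgroup of finite index. The associated \emph{twisted affine Hecke algebra} is
\[
\cH = \cH^\af \rtimes \C[\Omega,\natural],
\]
with basis $N_{w\omega} = N_w N_\omega$ for $w \in W^\af$, $\omega \in \Omega$.

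The inequality $q>1$ is only a normalization. If $q(s)<1$ one replaces $N_s$ by $-N_s$, and
reflections with $q(s)=1$ can be moved into $\Omega$. Thus the extended affine Hecke algebras
$\cH(\mc R,q) \rtimes \Gamma$ of \cite[\S 1]{Sol1}, with $q$ positive, are of this kind
whenever $\Gamma$ acts faithfully on $\mc R$. Theorem \ref{thm:1} does not need that
faithfulness.

An isomorphism $\cH \to \cH'$ is \emph{monomial} if it has the form
$N_{w\omega} \mapsto \chi(\omega) N'_{\varphi(w\omega)}$, where $\chi : \Omega \to \C^\times$
is a function and $\varphi$ is a group isomorphism which takes $(S,\Omega,q)$ to
$(S',\Omega',q')$. It is \emph{standard} if $|\chi|=1$. As the cocycles are unitary, $|\chi|$
is always a character of $\Omega$. So dividing $\chi$ by $|\chi|$ turns any monomial
isomorphism into a standard one.

Fix a special vertex $o$ of the alcove, with stabilizer $W_0 \subset W^\af$. Then
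$W^\af = \Z R \rtimes W_0$ for a reduced root system $R \subset \Lambda$. The alcove
determines positive roots $R^+$ and a monoid $\Lambda^+$ of dominant elements. We have
$W = W_0 \rtimes \Gamma$, where $\Gamma$ is the stabilizer of $R^+$. Write
$q_\alpha = q(s_\alpha)$ and $q_\alpha^* = q(t_\alpha s_\alpha)$. These can differ only in
components of type $\tilde C_n$ with $n \geq 1$, and we choose $o$ so that always
$q_\alpha \geq q_\alpha^*$.

\subsection{The Schwartz and $C^*$-completions}

The algebra $\cH$ has an involution with $N_s^* = N_s$ and $N_\omega^* = N_\omega^{-1}$, and
a trace $\tau(N_w) = \delta_{w,1}$. We let $C_r^*(\cH)$ be its closure in the regular
representation defined by $\tau$, and $\cS(\cH)$ its completion for the norms
\[
\sum\nolimits_w h_w N_w \mapsto \sup\nolimits_w |h_w| \, (1 + d(o,wo))^n \qquad (n \geq 0).
\]
For a suitable normal lattice $\Omega_0$ of finite index in $\Omega$, the subalgebra
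$\cH_0 = \cH^\af \otimes \C[\Omega_0]$ is an ordinary affine Hecke algebra, and
\begin{equation}\label{eq:finite}
\cH = \bigoplus\nolimits_{\omega \in \Omega/\Omega_0} N_\omega \cH_0 .
\end{equation}
The unitaries $N_\omega$ normalize $\cH_0$ and its completions, and the completions of $\cH$
decompose in the same way. Hence, by \cite[\S 6]{Opd1}, $\cS(\cH)$ is a Fr\'echet algebra
which embeds continuously in $C_r^*(\cH)$.

Let $A$ be an algebra with such completions. A finite dimensional $A$-module is
\emph{tempered} if it extends continuously to $\cS(A)$. By a \emph{tempered family} we mean a
set $\mc F$ of representations of $A$ on Hilbert spaces of bounded finite dimension, such
that all their irreducible subquotients are tempered and
\[
\norm{a}_{\mc F} := \sup\nolimits_{\pi \in \mc F} \norm{\pi(a)} < \infty
\qquad \text{for all } a \in A.
\]
The members of $\mc F$ need not be $*$-representations, and they need not be semisimple.

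\begin{prop}\label{prop:H}
Let $A$ be a twisted or extended affine Hecke algebra with positive parameters.
\enuma{
\item $A$ is a finitely generated module over a finitely generated central subalgebra.
\item The irreducible tempered $A$-modules are exactly the irreducible representations of
$C_r^*(A)$.
\item The seminorms $\norm{\cdot}_{\mc F}$, for all tempered families $\mc F$, define on $A$
the topology of $\cS(A)$.}
\end{prop}
\begin{proof}
We write the proof for $A = \cH$. For $\cH(\mc R,q) \rtimes \Gamma$ one takes
$\cH_0 = \cH(\mc R,q)$ in \eqref{eq:finite}.

(a) For $\cH_0$ see \cite[\S 3]{Lus}. Take the invariants of $\Omega/\Omega_0$ in its centre.

(b) For $\cH_0$ see \cite[Corollary 5.7]{DeOp}. Induce the irreducible representations of
$C_r^*(\cH_0)$ to $C_r^*(\cH)$. By Clifford theory every irreducible tempered $\cH$-module is
a summand of one of them. They have bounded dimension and separate the points of
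$C_r^*(\cH)$. Hence all irreducible representations of $C_r^*(\cH)$ have finite dimension,
and they are tempered because $\cS(\cH) \subset C_r^*(\cH)$.

(c) If an operator $M$ on an $m$-dimensional Hilbert space has spectral radius at most 1 and
norm at most $c$, then
\begin{equation}\label{eq:power}
\| M^k \| \leq C(c,m) \, (1+k)^m \qquad (k \geq 0).
\end{equation}
Indeed, in a suitable orthonormal basis $M$ is the sum of a diagonal contraction and a
strictly triangular matrix, and every word with $m$ strictly triangular factors vanishes.

For $x,y \in \Lambda^+$ we have $N_{t_x} N_{t_y} \in S^1 N_{t_{x+y}}$. So on a tempered module
the powers of $N_{t_x}$ grow at most polynomially, and $N_{t_x}$ has spectral radius at most
1. The latter then holds on every member of a tempered family $\mc F$. Applying
\eqref{eq:power} to a finite set of generators of $\Lambda^+$, we bound
$\norm{N_{t_x}}_{\mc F}$ by a polynomial in $\norm{x}$. Every $w \in W^e$ equals
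$w_1 t_x w_2$ with $x \in \Lambda^+$ and $w_1,w_2$ from a fixed finite set. Since
$N_{sw} = N_s^{\pm 1} N_w$, and likewise on the right, $N_w \in S^1 h_1 N_{t_x} h_2$ with
$h_1,h_2$ from a fixed finite subset of $\cH$. Thus $\norm{N_w}_{\mc F}$ grows at most
polynomially, and $\norm{\cdot}_{\mc F}$ is continuous.

For the converse we use the Plancherel isomorphism \cite[Theorem 5.3]{DeOp}. It provides
finitely many smooth families $(\pi_t,V)$ of tempered $\cH_0$-modules, parametrized by
compact tori, such that the topology of $\cS(\cH_0)$ is that of uniform convergence of all
derivatives of $t \mapsto \pi_t(h)$. Fix $k$. For each $t$, the algebra $\cH_0$ acts on the
space of $k$-jets at $t$ of $V$-valued functions, and this module is an iterated extension of
copies of $\pi_t$. In exponential coordinates these modules form a tempered family, whose
seminorm dominates all derivatives of order at most $k$. Inducing them to $\cH$ gives a
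tempered family $\mc F$. For $h_\omega \in \cH_0$, the number
$\norm{\sum N_\omega h_\omega}_{\mc F}$ dominates the previous seminorm of each $h_\omega$.
\end{proof}

\subsection{The Bernstein presentation}

Let $W^\ad$ be the semidirect product of $W^\af$ with the group of all diagram automorphisms
that preserve $q$. It acts faithfully on $W^\af$ by conjugation. By our choice of $o$,
\[
W^\ad = (P \rtimes W_0) \rtimes \Gamma^\ad .
\]
Here $\Gamma^\ad$ preserves $R^+$, and $P$ is the lattice of weights $\lambda$ of $R$ such
that $\inp{\lambda}{\alpha^\vee}$ is even for all simple $\alpha$ with
$q_\alpha \neq q_\alpha^*$. So the Hecke algebra $\cH^\ad$ of $W^\ad$ is an ordinary extended
affine Hecke algebra, with Bernstein elements $\theta_\lambda$ for $\lambda \in P$. Put
$a_\alpha = (q_\alpha q_\alpha^*)^{1/2}$ and $b_\alpha = (q_\alpha/q_\alpha^*)^{1/2}$, so that
$a_\alpha > b_\alpha \geq 1$, and
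\[
c_\alpha = \frac{(1 - a_\alpha^{-1}\theta_{-\alpha})(1 + b_\alpha^{-1}\theta_{-\alpha})}
{1 - \theta_{-2\alpha}} .
\]
Invert the nonzero $W_0\Gamma^\ad$-invariant elements of $\C[\Z R]$, which are central. By
\cite[\S 5]{Lus} there is a homomorphism $w \mapsto \iota_w$ from $W^\ad$ to the units of the
localized algebra, with $\iota_{t_\lambda} = \theta_\lambda$, with $\iota_\gamma = N_\gamma$
for $\gamma \in \Gamma^\ad$, and with
\begin{equation}\label{eq:iota}
1 + q_\alpha^{1/2} N_{s_\alpha} = (1 + \iota_{s_\alpha}) \, q_\alpha c_\alpha
\qquad (\alpha \text{ simple}).
\end{equation}
Let $w \mapsto \bar w$ be the natural map $W^e \to W^\ad$. We have an embedding
\[
j : \cH \to \cH^\ad \otimes \C[\Omega,\natural], \qquad
N_{w\omega} \mapsto N_{\overline{w\omega}} \otimes N_\omega ,
\]
with image $\bigoplus_\omega \cH^\af N_{\bar\omega} \otimes N_\omega$. Hence
$\iota_{\overline{w\omega}} \otimes N_\omega$ is the image of an element $\iota_{w\omega}$ of
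the localization of $\cH$. We write $\theta_x = \iota_{t_x}$ for $x \in \Lambda$ and
$\iota_\alpha = \iota_{s_\alpha}$ for $\alpha \in R$. For $w \in W$, the symbol $\iota_w$
refers to a chosen lift of $w$ to $W^e$. Via $j$, the Bernstein presentation of $\cH^\ad$
gives the following.
\begin{itemize}
\item The group $\tilde W = \C^\times \{\iota_w : w \in W^e\}$ is a central extension of
$W^e$. It contains $W^\af$ as a normal subgroup, with quotient
$\C^\times\{N_\omega : \omega \in \Omega\}$. Moreover
\begin{equation}\label{eq:reflect}
\iota_\alpha \theta_x \iota_\alpha^{-1} = \theta_x \, \theta_\alpha^{-\inp{x}{\alpha^\vee}} .
\end{equation}
\item The $\theta_x$ span a twisted group algebra $\cB \subset \cH$ of $\Lambda$, and
$\theta_x = N_{t_x}$ for $x \in \Lambda^+$. For $\gamma \in \Gamma$ we have
$\iota_\gamma \in \cH^\times$, and
$\cH = \bigoplus_{\gamma \in \Gamma, v \in W_0} \iota_\gamma N_v \cB$.
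\end{itemize}
The algebra $\cB$ is a domain, and its units are the nonzero multiples of the $\theta_x$. Its
centre is spanned by the $\theta_x$ with $x$ in a sublattice $X \supset R$ of finite index,
and $\cB$ is Azumaya over it. We write that centre as $\cO(T)$, where $T$ is a torsor under
$\Hom(X,\C^\times)$. Every $t \in T$ gives $\log|t| \in \Hom(X,\R)$, and we put
$T_\un = \{t : \log|t| = 0\}$. The group $W$ acts on $T$ and on $T_\un$, and it acts
faithfully on $X$. Put
\[
Y = T/W, \qquad Z = \cO(Y), \qquad K = \C(Y), \qquad L = \C(T).
\]
A subscript $K$ means $\otimes_Z K$. Then $\cH_K = \bigoplus_{w \in W} \cB_K \iota_w$ is a
central simple $K$-algebra, in which $L$ and the division algebra $\cB_K$ are each other's
centralizers. The centre of $\cH$ is $Z$. As $\cH$ is free over $\cO(T)$, it is a reflexive
$Z$-module.

The proof of Proposition \ref{prop:H}.c shows that a finite dimensional $\cH$-module is
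tempered if and only if all its $\cO(T)$-weights $t$ satisfy
\begin{equation}\label{eq:temp}
|\theta_x(t)| \leq 1 \qquad \text{for all } x \in X \cap \Lambda^+ .
\end{equation}

\subsection{The structure in codimension one}

We call a prime divisor $D \subset T$ a \emph{mirror} if some $w \neq 1$ in $W$ fixes it
pointwise. Then $w$ is a reflection and $D \cap T_\un$ is Zariski dense in $D$. We call $D$ a
\emph{pole} or a \emph{zero} if it is a pole or a zero of some $c_\alpha$ with
$\alpha \in R$. By \eqref{eq:reflect} every pole is a mirror. No zero is a mirror, because
zeros do not meet $T_\un$. We say that $D$ is \emph{critical} if it is a zero, or a mirror
which is not a pole. Let $Y_\br$ and $Y_\crit$ be the images in $Y$ of all mirrors and of all
critical divisors, respectively.

\begin{lem}\label{lem:local}
Let $t$ be a general point of a prime divisor $D$. Let $\hat Z$ and $\hat\cH$ be the
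completions at $Wt \in Y$, let $z \in \hat Z$ be an equation of the image of $D$, and put
\[
\mc A = \begin{pmatrix} \hat Z & z\hat Z \\ \hat Z & \hat Z \end{pmatrix}, \qquad
\mf r = \begin{pmatrix} z\hat Z & z\hat Z \\ \hat Z & z\hat Z \end{pmatrix}.
\]
\enuma{
\item If $D$ is not critical, then $\hat\cH \cong M_m(\hat Z)$ for some $m$. If $D$ is
critical, then $\hat\cH \cong M_m(\mc A)$. Accordingly there are one or two irreducible
modules with central character $Wt$.
\item If $D$ is a critical mirror, then an equation of $WD$ in $\cO(T)$ generates
$M_m(\mf r)$, as a left ideal and as a right ideal.
\item If $D$ is a zero of $c_\alpha$ and $\log|t| \in \R\alpha^\vee$, then exactly one of the
two irreducible modules is tempered.}
\end{lem}
\begin{proof}
We take for $t$ a smooth point of $WD$ which lies on no other mirror or zero, and whose
stabilizer $W_t$ fixes $D$ pointwise. Let $e_{t'}$ ($t' \in Wt$) be the primitive idempotents
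in the completion of $\cO(T)$. Then $e_t \hat\cB \cong M_d(\C) \otimes \hat\cO_t$. If
$W_t = \{1,s\}$, we choose a local equation $x$ of $D$ with $s(x) = -x$. Then
$\hat\cO_t = \hat Z \oplus x \hat Z$ and we may take $z = x^2$.

Suppose first that $D$ is neither a zero nor a pole. By \eqref{eq:iota},
$\hat\cH = \bigoplus_{w \in W} \hat\cB \iota_w$. This is a matrix algebra over
$\bigoplus_{w \in W_t} e_t \hat\cB \iota_w$, which settles the case $W_t = 1$. If
$W_t = \{1,s\}$, multiply $e_t \iota_s$ by a unit of $e_t\hat\cB$ so that it commutes with
$M_d(\C)$ and has square $e_t$. We obtain $M_d(\hat\cO_t \rtimes W_t)$. The idempotents
$(1 \pm s)/2$ identify $\hat\cO_t \rtimes W_t$ with $\mc A$, and $x$ with a generator of
$\mf r$.

Now let $D$ be a zero or a pole of $c_\alpha$. After conjugation by $W_0$ we may assume that
$\alpha$ is simple. Let $\cH^\alpha$ be generated by $\cB$ and $N_{s_\alpha}$, let $e$ be the
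sum of the $e_{t'}$ with $t' \in \{t, s_\alpha t\}$, and put
$W^\alpha = \{w \in W : w\alpha \in R^+\}$. For $w = \gamma v \in W^\alpha$, expand $\iota_v$
along a reduced word by means of \eqref{eq:iota}. Only functions $c_\beta$ with
$\beta \neq \pm\alpha$ are inverted, and they are units at $t$ and $s_\alpha t$. So
$\iota_w e$ and $e \iota_w^{-1}$ lie in $\hat\cH$. Moreover $\iota_w e$ equals
$\iota_\gamma N_v$ times a unit of $\hat\cB e$, plus terms with shorter $v$. Therefore
\[
\hat\cH e = \bigoplus\nolimits_{w \in W^\alpha} \iota_w \hat\cH^\alpha e .
\]
The idempotents $\iota_w e \iota_w^{-1}$ are orthogonal with sum 1. Hence $\hat\cH$ is a
matrix algebra over $e \hat\cH e = \hat\cH^\alpha e$.

If $D$ is a pole, then by \eqref{eq:reflect} $\iota_\alpha$ acts trivially on the residue
algebra of $e_t \hat\cB$. So we may choose $M_d(\C)$ to commute with $\iota_\alpha$. Its
commutant in $\hat\cH^\alpha e$ is generated by $\hat\cO_t$ and the divided difference
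$(1+\iota_\alpha)x^{-1}$, so it is $\End_{\hat Z}(\hat\cO_t) \cong M_2(\hat Z)$.

If $D$ is a zero, then $\hat\cH^\alpha e$ is generated by $\hat\cB e$ and
$\iota_\alpha c_\alpha e$. The function $c_\alpha$ has a simple zero at $t$ and is a unit at
$s_\alpha t$, so this algebra is $M_d(\mc A)$. The two irreducible $\hat\cH$-modules have the
sets of weights $W^\alpha t$ and $W^\alpha s_\alpha t$. In (c), $\log|t|$ is a negative
multiple of $\alpha^\vee$. By \eqref{eq:temp} the first module is tempered and the second is
not.
\end{proof}

\begin{lem}\label{lem:un}
The set $T_\un/W$ is the closure, in the analytic topology, of the set of points of
$Y \setminus Y_\crit$ that are central characters of irreducible tempered modules.
\end{lem}
\begin{proof}
By \eqref{eq:temp}, irreducible modules with central character in $T_\un/W$ are tempered.
Conversely, let $t$ be a weight of an irreducible tempered module, with $Wt \notin Y_\crit$.
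If $\alpha$ is simple and $s_\alpha t \neq t$, then $c_{\pm\alpha}$ are units at $t$. Hence
$\iota_\alpha$ maps the generalized weight space for $t$ bijectively to that for
$s_\alpha t$. So the set of weights is $W_0$-stable, and \eqref{eq:temp} holds for all
$x \in X$. This means that $t \in T_\un$.
\end{proof}

\section{Reductive $p$-adic groups}\label{sec:group}

Fix a minimal parabolic subgroup $P_0$ of $G$, with modular character $\delta_0$ and maximal
split torus $A_0$. Let $K_\fs$ be a congruence subgroup attached to a special vertex in the
apartment of $A_0$, so small that all representations in $\Rep(G)^\fs$ are generated by their
$K_\fs$-fixed vectors \cite{BeDe}. Let $e$ be its idempotent. The algebras $\cH(G)^\fs$,
$\cS(G)^\fs$ and $C_r^*(G)^\fs$ are compatibly Morita equivalent to the unital algebras
\[
A = e\cH(G)^\fs e, \qquad \cS(A) = e\cS(G)^\fs e, \qquad C_r^*(A) = e C_r^*(G)^\fs e,
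\]
see \cite[\S 2]{Sol1}. We work with the latter.

\begin{prop}\label{prop:G}
The three assertions of Proposition \ref{prop:H} hold for $A = e\cH(G)^\fs e$.
\end{prop}
\begin{proof}
For (a) see \cite{BeDe} and for (b) see \cite{Ply}. The Plancherel isomorphism
\cite[Th\'eor\`eme VII.2.5]{Wal} describes the topology of $\cS(A)$ by the derivatives of
finitely many smooth families of tempered modules over compact tori. As before, their jets
form tempered families whose seminorms dominate that topology.

It remains to show that $\norm{\cdot}_{\mc F}$ is continuous for every tempered family
$\mc F$. Let $\Lambda^+ \subset A_0$ be the monoid of dominant cocharacters, evaluated at a
uniformizer. By the Iwahori decomposition of $K_\fs$, the map
$a \mapsto h_a = \delta_0(a)^{-1/2} eae$ is multiplicative on $\Lambda^+$. Let $\Xi$ be
Harish-Chandra's function and let $\sigma$ be a length function on $G$. By
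\cite[\S II.1]{Wal} there are $c,C,d>0$ with
\[
c \, \delta_0(a)^{1/2} \leq \Xi(a) \leq C \, \delta_0(a)^{1/2} (1+\sigma(a))^d
\qquad (a \in \Lambda^+).
\]
The matrix coefficients of an irreducible tempered representation are bounded by $\Xi$ times
a polynomial in $\sigma$. So $h_a$ has spectral radius at most 1 on all members of $\mc F$.
By \eqref{eq:power}, $\norm{h_a}_{\mc F}$ is bounded by a polynomial in $\sigma(a)$.

By the Cartan and Iwahori decompositions (see \cite[\S V.5]{Ren}), every $g \in G$ can be
written as $g_1 a g_2$ with $a \in \Lambda^+$ and $g_1,g_2$ in a fixed compact set, in such a
way that $ege = (eg_1e)(eae)(eg_2e)$. Hence
$\norm{ege}_{\mc F} \leq C' \Xi(g)(1+\sigma(g))^{d'}$, and
\[
\norm{f}_{\mc F} \leq C' \int_G |f(g)| \, \Xi(g) (1+\sigma(g))^{d'} dg \qquad (f \in A).
\]
The right hand side is a continuous seminorm on $\cS(A)$, because $\Xi^2 (1+\sigma)^{-r}$ is
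integrable for large $r$ \cite[\S II.1]{Wal}.
\end{proof}

\section{Morita equivalences that preserve temperedness}\label{sec:Morita}

\subsection{Comparison of completions}

Let $A$ and $B$ be algebras as in Proposition \ref{prop:H} or \ref{prop:G}. Every equivalence
$\Phi : \Mod(A) \to \Mod(B)$ has the form $V \mapsto pV^n$, for a full idempotent
$p \in M_n(A)$ and an isomorphism $B \cong pM_n(A)p$. We say that $\Phi$ \emph{extends} to
the Schwartz completions if this isomorphism extends to an isomorphism of topological
algebras $\cS(B) \cong pM_n(\cS(A))p$, and similarly for the $C^*$-completions. In the latter
case $C_r^*(A)$ and $C_r^*(B)$ are strongly Morita equivalent. Indeed, $p$ is similar to a
projection, and isomorphic $C^*$-algebras are $*$-isomorphic \cite{Gar}.

\begin{thm}\label{thm:ext}
The following are equivalent:
\enuma{
\item $\Phi$ preserves temperedness;
\item $\Phi$ extends to the Schwartz completions;
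\item $\Phi$ extends to the $C^*$-completions.}
\end{thm}
\begin{proof}
An extension of $\Phi$ matches the irreducible modules that extend continuously to the
completions. So (b) and (c) each imply (a).

Assume (a). The assertions of Proposition \ref{prop:H} pass from $A$ to $M_n(A)$, so we may
take $n=1$ and $B = pAp$.

(b) A tempered family $\mc F$ for $A$ gives a tempered family $p\mc F$ for $B$, on the
subspaces $\pi(p)V$. For $b \in B$ we have
$\norm{b}_{\mc F} \leq \norm{p}_{\mc F} \norm{b}_{p\mc F}$.

Conversely, let $\mc G$ be a tempered family for $B$. Write $1 = \sum_{i=1}^r x_i y_i$ with
$x_i \in Ap$ and $y_i \in pA$. For $\rho \in \mc G$, the map
$a \mapsto (\rho(y_i a x_j))_{i,j}$ is multiplicative. On the image of the idempotent
$(\rho(y_i x_j))_{i,j}$ it defines an $A$-module isomorphic to $\Phi^{-1}(\rho)$. These
modules form a tempered family $\mc F$. From
\[
b = \sum\nolimits_{i,j} (px_i)(y_i b x_j)(y_j p)
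\]
we get $\norm{b}_{\mc G} \leq C \norm{b}_{\mc F}$. By Propositions \ref{prop:H}.c and
\ref{prop:G}, $\cS(B)$ and $p\cS(A)p$ induce the same topology on their dense subalgebra $B$.

(c) Write $*$ for the involution of $A$ and $\dagger$ for that of $B$. We identify the
centres of $A$ and $B$. The two involutions agree there, because both act by complex
conjugation on the central characters of irreducible tempered modules, and these modules
separate points. Hence
\[
\eta : B \to B, \qquad \eta(b) = p \, (b^\dagger)^* p
\]
is linear over the centre. As $B$ is a finitely generated module over its centre, there is a
relation
\begin{equation}\label{eq:integral}
\eta^N + z_1 \eta^{N-1} + \cdots + z_N = 0 \qquad \text{with all $z_i$ central.}
\end{equation}
Let $V$ be an irreducible tempered $A$-module with its invariant inner product, and put
$U = pV$. Denote adjoints in $\End(U)$, for the restricted inner product, by $\#$. The
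$\dagger$-invariant inner product on $U$ has the form $\inp{gu}{u'}$ with $g>0$, so
$b^\dagger = g^{-1} b^\# g$ on $U$. We claim that $\norm{g} \, \|g^{-1}\|$ is bounded
independently of $V$.

For $b \in B$ and $u \in U$, the vector $b^* u - b^\# u$ lies in $U^\perp = \ker p^*$. Since
$p^* b^* = b^*$, it follows that $p b^* u = h b^\# u$, where $h = pp^*|_U$. From
$\norm{u}^2 = \inp{u}{p^* u}$ we see that $h \geq 1$. The map $B \to \End(U)$ is onto, and
by the above $\eta$ induces the operator $x \mapsto hgxg^{-1}$ on $\End(U)$. Its spectral
radius is
\[
\| g^{1/2} h g^{1/2} \| \, \| g^{-1} \| \geq \norm{g} \, \| g^{-1} \| .
\]
By \eqref{eq:integral} that radius is at most $1 + \max_i \norm{z_i}_{C_r^*(A)}$, which proves
the claim.

So the two operator norms on $\End(U)$ are equivalent, uniformly in $V$. Also
$\norm{b|_U} \leq \norm{b|_V} \leq \norm{p}_{C_r^*(A)} \norm{b|_U}$. Taking the supremum over
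$V$, we find that $C_r^*(B)$ and $pC_r^*(A)p$ induce equivalent norms on $B$.
\end{proof}

\subsection{From the centre to the algebra}

Let $\cH$ and $\cH'$ be twisted affine Hecke algebras. An equivalence
$\Phi : \Mod(\cH) \to \Mod(\cH')$ identifies their centres, so it gives an isomorphism
$\phi : Y \to Y'$. By Lemma \ref{lem:local}.a,
\begin{equation}\label{eq:crit}
\phi(Y_\crit) = Y'_\crit .
\end{equation}
The poles are not detected in this way. The goal of this paragraph is to show that they are
the only missing information.

Let $\tilde T$ be the universal cover of $T$, a complex affine space, and let $\Pi$ be the
group of all lifts of elements of $W$. On the preimage of $T_\un$ it acts as a
crystallographic group with translation lattice $\pi_1(T)$. Choose an open
$Y^\circ \subset Y$, with complement of codimension at least two, such that all stabilizers
above $Y^\circ$ and above $\phi(Y^\circ)$ are trivial or generated by one reflection.

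\begin{lem}\label{lem:lift}
Suppose that $\phi(Y_\br) = Y'_\br$. Then $\phi$ lifts to an isomorphism $T \to T'$ which
identifies $W$, $R^+$, the coroots and the functions $\theta_\alpha$, $c_\alpha$ with their
counterparts for $\cH'$.
\end{lem}
\begin{proof}
The preimage of $Y^\circ$ in $\tilde T$ is simply connected. So it is the universal cover of
the orbifold $Y^\circ$ with multiplicity two along $Y_\br$. Hence $\phi$ lifts to these
covers, equivariantly for an isomorphism $\Pi \to \Pi'$. By Bieberbach's theorem the latter
maps $\pi_1(T)$ onto $\pi_1(T')$. We get an isomorphism between the parts of $T$ and $T'$
above $Y^\circ$ and $\phi(Y^\circ)$. Since $T$ and $T'$ are normal and finite over $Y$ and
$Y'$, it extends to an isomorphism of varieties, equivariant for $W \cong W'$.

This isomorphism matches the mirrors and, by \eqref{eq:crit}, the critical divisors. So it
matches the zeros. The zeros of $c_\alpha c_{-\alpha}$ form one class of parallel hypertori.
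As $a_\alpha > b_\alpha$, the outermost members of the class make up the divisors
$\{\theta_\alpha = a_\alpha\}$ and $\{\theta_\alpha = a_\alpha^{-1}\}$. A nonconstant unit $u$
of $\cO(T)$ is determined up to inversion by the divisor $\{u=1\}$. So these two divisors
determine $a_\alpha$ and $\{\theta_\alpha,\theta_{-\alpha}\}$, and the remaining zeros
determine $b_\alpha$. The element $s_\alpha$, and hence $\alpha^\vee$, is determined by the
mirror $\{\theta_\alpha = 1\}$. Finally we compose with an element of $W_0$ to match the
positive roots.
\end{proof}

\begin{lem}\label{lem:mono}
Identify $T$ with $T'$ as in Lemma \ref{lem:lift}. Let $\psi : \cH_K \to \cH'_K$ be an
isomorphism which is the identity on $L$ and maps $\tilde W$ onto $\tilde W'$.
\enuma{
\item For $\alpha \in R$ we have $\psi(\iota_\alpha) = u_\alpha \iota'_\alpha$ with
$u_\alpha \in \cO(T)^\times$. On each pole $D$ of $c_\alpha$, the function $u_\alpha$ is a
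constant $\epsilon_D = \pm 1$, and $\epsilon_{wD} = \epsilon_D$ for $w \in W$.
\item If all $\epsilon_D$ are $1$, then $\psi = \Ad(h) \circ \psi_1$ for a unit $h$ of $\cH'$
and a monomial isomorphism $\psi_1 : \cH \to \cH'$.}
\end{lem}
\begin{proof}
(a) The centralizer of $L$ in $\tilde W$ is $\cB^\times$, so $\psi(\cB) = \cB'$. By
\eqref{eq:reflect}, $\psi(\iota_\alpha)$ and $\iota'_\alpha$ act in the same way on $\cB'$.
So their quotient $u_\alpha$ lies in $L \cap \tilde W' = \cO(T)^\times$. Both are involutions,
so $u_\alpha s_\alpha(u_\alpha) = 1$, which gives $u_\alpha^2 = 1$ on $D$.

If $g \in \tilde W$ has image $w$ in $W$, then
$g \iota_\alpha g^{-1} = \theta_{w\alpha}^n \iota_{w\alpha}$ for some $n$. If $b_\alpha > 1$
then $n$ is even, because $W^e$ preserves $q$. So $\theta_{w\alpha}^n = 1$ on the poles of
$c_{w\alpha}$. The same applies to $\psi(g)$. Hence $w(u_\alpha) = u_{w\alpha}$ on $wD$.

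(b) A unit which equals 1 on $\{\theta_\alpha = 1\}$ is a power of $\theta_\alpha$. So
$u_\alpha = \theta_\alpha^{n_\alpha}$, with $n_\alpha$ even if $b_\alpha > 1$. Let
$\lambda \in P$ satisfy $\inp{\lambda}{\alpha^\vee} = n_\alpha$ for all simple $\alpha$. The
two algebras have the same $W^\af$ and the same $\cH^\ad$, and on $W^\af \subset \tilde W$ the
map $\psi$ is conjugation by $t_\lambda$. In particular $\psi$ induces an isomorphism
$\tilde W/W^\af \to \tilde W'/W^\af$. We use it to identify $\C[\Omega,\natural]$ with
$\C[\Omega',\natural']$.

As $W^\ad$ acts faithfully on $W^\af$, we have
$\overline{\psi(g)} = t_\lambda \bar g t_\lambda^{-1}$ for all $g \in \tilde W$. This says that
\[
j' \circ \psi = \Ad(\theta_\lambda \otimes 1) \circ j
\]
on $\tilde W$. By \eqref{eq:iota} the same holds on $\cH$. Write $\theta_\lambda = h N_\eta$,
with $h$ a unit of $\cH^\af$ and $\eta$ a diagram automorphism. Then
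\[
j'\big( h^{-1} \psi(N_{w\omega}) h \big) =
N_{\eta \, \overline{w\omega} \, \eta^{-1}} \otimes N_\omega .
\]
Therefore $\Ad(h)^{-1} \circ \psi$ is monomial.
\end{proof}

\begin{prop}\label{prop:mono}
If $\phi(Y_\br) = Y'_\br$, then $\phi$ is induced by a monomial isomorphism $\cH \to \cH'$.
\end{prop}
\begin{proof}
Identify $T$ with $T'$ by Lemma \ref{lem:lift}. We construct $\psi$ as in Lemma
\ref{lem:mono}.b.

The equivalence $\Phi$ shows that $\cH_K$ and $\cH'_K$ have the same class in the Brauer group
of $K$. Hence the centralizers $\cB_K$ and $\cB'_K$ of $L$ have the same class over $L$. They
are division algebras, so they are $L$-isomorphic. Choose a total order on the group
$X \otimes \Q$. Taking the lowest exponent defines a valuation on $\cB_K$, with associated
graded algebra $\cB$. Its restriction to $L$ has associated graded algebra $\cO(T)$. A
valuation on a finite dimensional division algebra is determined by its restriction to the
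centre \cite{Wad}. So our isomorphism preserves valuations, and it induces an isomorphism of
$\cO(T)$-algebras $\cB \to \cB'$. Now $\cH_K$ and $\cH'_K$ have the same dimension, so they
are isomorphic. By the Skolem--Noether theorem there is an isomorphism
$\psi : \cH_K \to \cH'_K$ which extends $\cB \to \cB'$. We may still compose it with $\Ad(f)$
for any $f \in L^\times$.

An $\cO(T)$-linear automorphism of $\cB'$ multiplies the $\theta_x$ by a character of
$\Lambda'/X$. The commutator pairing on $\Lambda'/X$ is nondegenerate, so the automorphism is
conjugation by some $\theta_y$. For $g \in \tilde W$, the element $\psi(g)$ normalizes $\cB'$
and acts on $L$ as an element of $W$. It follows that $\psi(g) \in f_g \tilde W'$ for some
$f_g \in L^\times$, unique up to $\cO(T)^\times$. The divisors of the $f_g$ form a 1-cocycle
of $W$ with values in the group of divisors of $T$. That group is a permutation module, so
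its first cohomology vanishes. As all divisors on $T$ are principal, composing with some
$\Ad(f)$ makes all $f_g$ units. Then $\psi(\tilde W) = \tilde W'$.

Finally, let $f$ be an equation of the union of the poles $D$ with $\epsilon_D = -1$. By Lemma
\ref{lem:mono}.a its divisor is $W$-invariant, so $\Ad(f)$ preserves $\tilde W'$. Composing
with $\Ad(f)$ multiplies $u_\alpha$ by $f/s_\alpha(f)$, whose value on a pole $D$ of
$c_\alpha$ is $(-1)^{\mathrm{ord}_D f}$. Now Lemma \ref{lem:mono}.b applies.
\end{proof}

\subsection{Rigidity}

\begin{thm}\label{thm:rigid}
An equivalence $\Phi : \Mod(\cH) \to \Mod(\cH')$ preserves temperedness if and only if it is
isomorphic to the functor induced by a standard isomorphism $\cH \to \cH'$. Then it matches
the unitary modules and the Plancherel measures.
\end{thm}
\begin{proof}
A standard isomorphism preserves $*$, $\tau$ and the Schwartz topology. This gives the
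``if'' part and the last sentence.

Suppose that $\Phi$ preserves temperedness. By \eqref{eq:crit} and Lemma \ref{lem:un},
\begin{equation}\label{eq:unit}
\phi(T_\un/W) = T'_\un/W' .
\end{equation}
Near a point with trivial stabilizer, $T_\un/W$ is a manifold without boundary. A point whose
stabilizer is generated by one reflection is a boundary point, and such points are Zariski
dense in $Y_\br$. Hence $\phi$ maps $Y_\br$ into the locus of points with nontrivial
stabilizer. As $\phi(Y_\br)$ is a divisor, it lies in $Y'_\br$. By symmetry the two are equal.

By Proposition \ref{prop:mono}, $\phi$ comes from a monomial isomorphism. It differs from a
standard one by a positive character $|\chi|$ of $\Omega$, which acts on $T$ as a translation.
By \eqref{eq:unit}, $|\chi|$ is trivial on $X$, so it is trivial. After composing with the
inverse of this standard isomorphism, we may assume that $\cH' = \cH$ and $\phi = \mathrm{id}$.

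Then $\Phi = I \otimes_\cH -$ for an invertible bimodule $I$ on which $Z$ acts centrally. As
$\cH_K$ is central simple, $I_K \cong \cH_K$ as bimodules. So we can regard $I$ as a two-sided
fractional ideal in $\cH_K$. It is projective over $\cH$, hence reflexive over $Z$.

Complete at a general point $t$ of a prime divisor $D$, as in Lemma \ref{lem:local}. Let $g$
stand for a nonzero element of the fraction field of $\hat Z$. If $D$ is not critical, then
$\hat I = g\hat\cH$. For critical $D$, consider an invertible fractional ideal of $\mc A$. Its
two columns are nonisomorphic indecomposable projective left modules, so they are scalar
multiples of the two columns of $\mc A$, in some order. Stability under right multiplication
leaves only $g\mc A$ and $g\mf r$. The bimodule $\mf r$ interchanges the two irreducible
modules. If $D$ is a zero of $c_\alpha$, then the $t \in D$ with $\log|t| \in \R\alpha^\vee$
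are Zariski dense, and for those Lemma \ref{lem:local}.c rules out $g\mf r$.

With Lemma \ref{lem:local}.b we conclude the following. At the generic point of the image of
$D$, the ideal $I$ is generated on either side by the $n_D$-th power of an equation of $WD$,
for some $n_D \in \Z$. If $D$ is a pole then $n_D$ is even, because $z = x^2$. Almost all
$n_D$ vanish. Choose $f \in L^\times$ with the $W$-invariant divisor $\sum n_D D$. The
reflexive $Z$-modules $I$, $f\cH$ and $\cH f$ agree in codimension one, so they are equal.

Thus $\Phi$ is induced by the automorphism $\Ad(f)$ of $\cH$. It preserves $\tilde W$, and all
its signs $\epsilon_D = (-1)^{n_D}$ are 1. By Lemma \ref{lem:mono}.b it is monomial up to an
inner automorphism. That monomial automorphism fixes $Z$, so as above it is standard.
\end{proof}

\section{Arbitrary Morita equivalences}\label{sec:class}

\subsection{Two exceptional types}

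Put $x_s = (q(s)-1)/(q(s)+1) \in (0,1)$. The quadratic relation says that $N_s$ is a positive
multiple of $\sigma_s + x_s$, for a self-adjoint $\sigma_s$ with $\sigma_s^2 = 1$. In type
$\tilde A_1$ there are no further relations, so the $\sigma_s$ identify the Hecke algebra with
the group algebra.

In the group algebra of the infinite dihedral group $\langle \sigma,\sigma' \rangle$, the
elements $A = \sigma + x$ and $B = \sigma' + x'$ satisfy
\[
(AB)^2 - (BA)^2 = (\sigma\sigma' + \sigma'\sigma + 2xx')(\sigma\sigma' - \sigma'\sigma) .
\]
This follows from the Cayley--Hamilton theorem in the two-dimensional irreducible
representations, which separate points. So a braid relation of length four depends only on
$xx'$. In type $\tilde C_2$, with middle node $s_1$, the $*$-algebra therefore depends only on
$x_0 x_1$ and $x_1 x_2$.

We define the \emph{normal form} $\cH^\flat$ of $\cH$ by two changes. The components of type
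$\tilde A_1$ are moved from $W^\af$ into $\Omega$. On each component of type $\tilde C_2$ we
take the unique parameters with the same $x_0x_1$ and $x_1x_2$ and with
$x_1 = \max(x_0,x_2)$. Both changes commute with diagram automorphisms, so $\cH$ and
$\cH^\flat$ are $*$-isomorphic. The isomorphism need not preserve the trace.

\begin{ex}\label{ex:counter}
Suppose that $\Omega = 1$. By the Plancherel isomorphism, the discrete series correspond to
the finite dimensional simple direct factors of $\cS(\cH)$, and likewise of $C_r^*(\cH)$. So
their number is a Morita invariant of either completion.

The Iwahori--Hecke algebra of $\mathrm{SL}_2(F)$ has the Steinberg representation as discrete
series. It is isomorphic to the group algebra of the infinite dihedral group, whose
completions have no finite dimensional direct factors.

The Iwahori--Hecke algebra of $\mathrm{Sp}_4(\Q_p)$ has type $\tilde C_2$, equal parameters,
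and exactly three discrete series \cite{SaTa}. It is isomorphic to an algebra with
$q_0 = q_2 > q_1 > 1$. For that algebra consider the characters
$N_{s_i} \mapsto \epsilon_i q_i^{\epsilon_i/2}$ in which at most one of the signs $\epsilon_i$
is positive. They have absolute value less than 1 on the generators $s_0s_1s_2s_1$ and
$(s_0s_1s_2)^2$ of $\Lambda^+$, so they are four discrete series.

In both cases the algebras are isomorphic, while neither the Schwartz completions nor the
$C^*$-completions are Morita equivalent.
\end{ex}

\subsection{Deformed discriminants}

Let $\Sigma$ be a reduced root system, with simple roots $\beta_1,\ldots,\beta_n$, fundamental
weights $\varpi_i$ and closed dominant chamber $\mf c = \{v : \beta_i(v) \geq 0 \; \forall i\}$.
Let $T_\Sigma$ be the torus whose characters $e^\lambda$ are the weights. The quotient
$Y_\Sigma = T_\Sigma/W(\Sigma)$ is an affine space, with the orbit sums $m_i$ of the
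$e^{\varpi_i}$ as coordinates. The Jacobian of $T_\Sigma \to Y_\Sigma$ is a multiple of the Weyl
denominator \cite[Ch. VI, \S 3]{Bou}.

A \emph{parameter} $k$ consists of two $W(\Sigma)$-invariant functions
$k^\pm : \Sigma \to \R_{\geq 0}$, such that $k^+_\beta = k^-_\beta$ unless $\beta/2$ is a
weight. The exception occurs only for the long roots of $C_n$, $n \geq 1$. When the two values
agree we write $k_\beta$. Define
\[
\Delta_k = \prod_{\beta > 0} \big( e^{\beta/2} + e^{-\beta/2} - 2\cosh k^+_\beta \big)
\big( e^{\beta/2} + e^{-\beta/2} + 2\cosh k^-_\beta \big) .
\]
This is a squarefree polynomial in the $m_i$, with highest term $\prod_i m_i^2$. For $k=0$ it
is the discriminant. In this paragraph we study an isomorphism of varieties
\begin{equation}\label{eq:phi}
\phi : Y_\Sigma \to Y_{\Sigma'} \quad \text{with} \quad
\phi^* \Delta_{k'} \in \C^\times \Delta_k .
\end{equation}
Its Jacobian is constant. So up to a constant it preserves the measure $\nu_k$ with density
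$|\Delta_k|^{-1}$ in the coordinates $m_i$. The pullback of $\nu_k$ to $T_\Sigma$ is
$|\Delta_0/\Delta_k|$ times a Haar measure.

\begin{lem}\label{lem:vol}
The integral of $|\Delta_0/\Delta_k|$ over $\{t \in T_\Sigma : \norm{\log|t| - v} \leq 1\}$ is
bounded independently of $v$.
\end{lem}
\begin{proof}
Up to a constant, $\Delta_0/\Delta_k$ is the function $\prod_\alpha c_\alpha^{-1}$ of an affine
Hecke algebra with positive parameters. (Replace $\beta$ by $\beta/2$ whenever that is a
weight.) For a coset $M$ of a subtorus, let $i_M$ be the number of its poles that contain $M$
minus the number of its zeros that contain $M$, with multiplicities. Opdam proved that
$i_M \leq \operatorname{codim} M$, see \cite[Corollary 7.12]{Opd1} (numbering of the arXiv
version) and \cite{Opd2}. Locally the zeros and poles form a hyperplane arrangement. Blow up
its intersections to obtain normal crossings. Along the divisor $x=0$ above $M$ the density
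behaves like $|x|^{2\operatorname{codim}M - 2 - i_M}$, and the exponent exceeds $-2$. So
$|\Delta_0/\Delta_k|$ is locally integrable. The same holds for the product of the factors from
any parabolic subsystem of $\Sigma$.

From any sequence of points $v$ we can select a subsequence on which each $\beta(v)$ converges
or tends to $\pm\infty$. The roots of the second kind contribute bounded factors. Those of the
first kind form a parabolic subsystem, and their product is invariant under the translations
on which they vanish. So the integrals are bounded on the subsequence.
\end{proof}

We call an automorphism $\phi$ of $Y_\Sigma$ \emph{triangular}, with \emph{leading term}
$a \in T_\Sigma$, if for every $i$ all exponents of $\phi^* m_i$ lie in
$\varpi_i - \sum_j \R_{\geq 0}\beta_j$, and $e^{\varpi_i}$ has coefficient $e^{\varpi_i}(a)$.
The next argument is a measure-theoretic form of the principle that a logarithmic volume form
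determines the toric valuations, compare \cite{GHK}.

\begin{lem}\label{lem:tri}
In the situation \eqref{eq:phi}, one can identify $\Sigma'$ with $\Sigma$ so that $\phi$ is
triangular.
\end{lem}
\begin{proof}
Let $\Log : Y_\Sigma \to \mf c$ send the orbit of $t$ to the dominant conjugate of $\log|t|$.
When $\Log y$ is outside a fixed neighbourhood of the walls, $|\Delta_0/\Delta_k|$ is bounded
below and $\log|m_i(y)| = \varpi_i(\Log y) + O(1)$.

Take $v \in \mf c$ on which distinct weights have distinct values. Let $\lambda_i$ be the
exponent of $\phi^* m'_i$ that is largest on $v$. It is dominant. Define a linear map $\ell$ by
$\varpi'_i \circ \ell = \lambda_i$. Let $U$ be a small ball around $v$ and put
$U_r = \Log^{-1}(rU)$. For large $r$ we have $\nu_k(U_r) \geq c r^n$, and
\[
\log|m'_i(\phi(y))| = \lambda_i(\Log y) + O(1) \qquad (y \in U_r).
\]
The characters of $T_{\Sigma'}$ are integral over $\C[m'_1,\ldots,m'_n]$, so $\Log\phi(U_r)$
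lies in a ball of radius $O(r)$. Each of its points is at bounded distance from a wall or from
$r(\ell(U) \cap \mf c')$. If the convex set $\ell(U) \cap \mf c'$ had empty interior, Lemma
\ref{lem:vol} would give $\nu_{k'}(\phi(U_r)) = O(r^{n-1})$, a contradiction. Hence $\ell$ is
invertible and, as $U$ is arbitrarily small, $\ell(v) \in \mf c'$.

So the $\lambda_i$ are linearly independent, and distinct monomials in the $\phi^* m'_i$ have
distinct largest exponents. These monomials span $\cO(Y_\Sigma)$, so the $\lambda_i$ generate
the monoid of dominant weights. Thus they are the $\varpi_i$ in some order.

Let $d_i(v)$ be the maximum on $v$ of the exponents of $\phi^* m'_i$. The $d_i$ are convex, and
we have shown that their sum is the linear function $\sum_i \varpi_i$ on $\mf c$. So each $d_i$
is linear on $\mf c$. After renumbering, $\lambda_i = \varpi_i$ for all $v$, and
$\ell(\mf c) \subset \mf c'$. The same argument for $\phi^{-1}$ gives a map $\ell'$. Since
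$\ell'\ell$ permutes the coordinates $\varpi_i$, it has finite order, so $\ell(\mf c) = \mf c'$.
The root $\beta_i$ is the unique linear form, nonnegative on $\mf c$ and defining a wall, in
which $\varpi_i$ has coefficient 2. Hence $\ell$ identifies the two root systems. The equality
$d_i = \varpi_i$ on $\mf c$ says that $\phi$ is triangular.
\end{proof}

We call $a \in T_\Sigma$ \emph{positive} if $e^\lambda(a) > 0$ for all weights $\lambda$.

\begin{lem}\label{lem:rank2}
Suppose that $\phi$ in \eqref{eq:phi} is triangular, with positive leading term.
\enuma{
\item If $\Sigma$ has type $A_2$ or $G_2$, then $k = k'$.
\item If $\Sigma$ has type $C_2$, with a short root $\alpha$ and a long root $\beta$, then the
two numbers $\tanh(k_\alpha) \tanh\big( (k^+_\beta \pm k^-_\beta)/2 \big)$ are the same for $k$
and for $k'$.}
\end{lem}
\begin{proof}
Write $a_i = e^{\varpi_i}(a)$.

\textbf{Type $A_2$.} Put $C = 4\cosh^2 k_\beta \geq 4$ and $E = (C-1)(C+2)$. Expanding the
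product gives
\begin{equation}\label{eq:A2}
\Delta_k = m_1^2 m_2^2 - C(m_1^3 + m_2^3) + E m_1 m_2 - (C-1)^3 .
\end{equation}
Here $\phi^* m_i = a_i m_i + b_i$. The coefficients of $m_1^2 m_2$ and $m_1 m_2^2$ show that
$b_1 = b_2 = 0$. Those of $m_1^3$ and $m_2^3$ give $a_1 a_2 = (C'/C)^2$, and that of $m_1 m_2$
then gives $E'/C'^2 = E/C^2$. The function $E/C^2 = 1 + C^{-1} - 2C^{-2}$ is strictly decreasing
for $C \geq 4$, so $C = C'$.

In the other two types we let $\varpi_1$ be the shorter fundamental weight. Then
$\phi^* m_1 \in a_1 m_1 + \C$ and $\phi^* m_2 \in a_2 m_2 + \C m_1 + \C$.

\textbf{Type $C_2$.} With $C = 4\cosh^2 k_\alpha$ and $A_\pm = 2\cosh k^\pm_\beta$ we have
\[
\Delta_k = \big( m_1^2 - C m_2 + C(C-4) \big) (m_2 - A_+ m_1 + A_+^2)(m_2 + A_- m_1 + A_-^2) .
\]
This defines a parabola, parametrized by $m_1$, and two lines. The line with index $\pm$ meets
the parabola in a pair of points with midpoint $m_1 = \pm CA_\pm/2$ and with distance
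$(C(C-4)(A_\pm^2-4))^{1/2}$. On $m_1$ the map $\phi$ acts by an increasing affine map. So it
preserves the ratio of each of these distances to the distance between the midpoints. These
ratios are
\[
\frac{2 \tanh k_\alpha \, \sinh k^\pm_\beta}{\cosh k^+_\beta + \cosh k^-_\beta} .
\]
Their sum and their difference are twice the numbers in (b).

\textbf{Type $G_2$.} Let $C$ and $B$ be the values of $4\cosh^2 k$ on the long and on the short
roots, and let $E$ be as above. Let $e_1,e_2$ be the fundamental orbit sums for the subsystem
$A_2$ of long roots. Then $m_1 = e_1 + e_2$ and $m_2 = e_1 e_2 - 3$. Use the coordinates
\[
\xi = m_1 + C - 1, \qquad \eta = m_2 + 3 + (3Cm_1 + E)/2 .
\]
The factor of $\Delta_k$ for the long roots is \eqref{eq:A2}, with $e_i$ in place of $m_i$. That
for the short roots is $\prod_{i=1}^3 (t_i + t_i^{-1} + 2 - B)$, where $t_1t_2t_3 = 1$ and
$e_1 = t_1+t_2+t_3$. In the new coordinates they are
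\[
\eta^2 - C\xi^2 \big( \xi - \tfrac34 (C-4) \big) \qquad \text{and} \qquad
\xi^2 - B\eta + M\xi + \text{constant},
\]
where $M = \tfrac32 BC + (B-1)(B-4) - 2(C-1)$. They are irreducible of different degrees, so
$\phi$ respects each of them. From the first we get $\phi^*\xi' = a_1\xi$ and
$\phi^*\eta' = a_2\eta$. Comparing coefficients yields
\[
C'a_1^3 = Ca_2^2, \quad C'-4 = a_1(C-4), \quad B'a_2 = Ba_1^2, \quad M' = a_1 M .
\]
Hence $a_1 = C'B'^2/(CB^2)$, and the numbers $I = (C-4)/(CB^2) \geq 0$ and
\[
4M/(CB^2) = 1 + B^{-1} - 2B^{-2} - I(B-2)(B-3)
\]
are the same for $k$ and $k'$. For fixed $I$ the right hand side is strictly decreasing in
$B \geq 4$. So $B = B'$, and then $C = C'$.
\end{proof}

We call a parameter $k$ \emph{normal} if it satisfies the following on each component of
$\Sigma$:
\begin{itemize}
\item in type $A_1$ it vanishes;
\item in type $C_2$ we have $2k_\alpha = k^+_\beta + k^-_\beta$, with $\alpha$ short and $\beta$
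long;
\item in types $B_n$ and $C_n$ with $n \geq 3$, it vanishes if it vanishes on the subsystem
$D_n$.
\end{itemize}

\begin{prop}\label{prop:disc}
If $k$ and $k'$ in \eqref{eq:phi} are normal, then $\phi^*\Delta_0 \in \C^\times \Delta_0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:tri} we may assume that $\Sigma' = \Sigma$ and that $\phi$ is triangular, with
leading term $a$.

First we pass to subdiagrams. Let $J \subset \{1,\ldots,n\}$, with root system $\Sigma_J$, and
choose $v \in \mf c$ with $\beta_j(v) = 0$ exactly for $j \in J$. Filter $\cO(Y_\Sigma)$ by the
values of the exponents on $v$. The associated graded algebra is generated by the
$W(\Sigma_J)$-orbit sums of the $e^{\varpi_i}$, and $\phi$ induces an automorphism of it. For
$i \notin J$ that automorphism multiplies $e^{\varpi_i}$ by $e^{\varpi_i}(a)$. Inverting these
elements, we get an automorphism of $T_\Sigma/W(\Sigma_J)$. Compose it with a translation by
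$\exp(x)$, where $\beta_j(x) = 0$ for $j \in J$, so that it fixes the $e^{\varpi_i}$ with
$i \notin J$. We take $x$ real if $a$ is positive. The common kernel of these characters is
$T_{\Sigma_J}$, and by restriction we obtain a triangular automorphism $\phi_J$ of
$Y_{\Sigma_J}$. Its leading term has the same values as $a$ on the roots in $\Sigma_J$. The top
part of $\Delta_k$ is the product of its factors for $\Sigma_J$ with a monomial in the
$e^{\varpi_i}$, $i \notin J$. So $\phi_J$ satisfies \eqref{eq:phi} for the restrictions of $k$
and $k'$.

For $J = \{j\}$, the map $\phi_J$ is an affine map of the line, whose slope has square
$e^{\beta_j}(a)$. It sends two distinct real points to real points, so $e^{\beta_j}(a) > 0$.
Hence $a$ is the product of a positive element and an element $\zeta$ on which all roots are
trivial. Translation by $\zeta$ preserves $\Delta_0$, and at most interchanges $k'^+$ and $k'^-$
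on some components. So we may assume that $a$ is positive.

Now apply Lemma \ref{lem:rank2} to all connected $J$ with two elements. Part (a) gives $k = k'$
on all components of rank at least two, other than those of type $B$ or $C$. In types $B_n$ and
$C_n$ with $n \geq 3$ it gives $k = k'$ on $D_n$. If that common value is nonzero, part (b)
gives $k = k'$ on the other roots. If it is zero, normality does. In type $C_2$ the first number
in (b) is $\tanh^2 k_\alpha$. So $k_\alpha = k'_\alpha$, and we conclude in the same way. In type
$A_1$ both parameters vanish. Thus $k = k'$.

For $J = \{j\}$, the increasing affine map $\phi_J$ now preserves a set of two points. So it is
the identity, and $a=1$. Then $\phi^* - 1$ is locally nilpotent, and $\partial = \log\phi^*$ is a
locally nilpotent derivation with $\partial\Delta_k = 0$. Suppose that $\partial \neq 0$. Give
$m_i$ the degree $\varpi_i(v)$, for a generic $v \in \mf c$. The top homogeneous part of
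$\partial$ is a nonzero locally nilpotent derivation which kills $\prod_i m_i^2$. But the kernel
of a locally nilpotent derivation of a complex domain contains all factors of its nonzero
elements \cite[Ch. 1]{Fre}. So it contains all $m_i$, a contradiction. Hence $\phi$ is the
identity.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Twisted affine Hecke algebras $\cH$ and $\cH'$ are Morita equivalent if and only if there is a
standard isomorphism between their normal forms. If they are Morita equivalent and have no
components of type $\tilde A_1$ or $\tilde C_2$, then there is a standard isomorphism
$\cH \to \cH'$, which extends to both completions.
\end{thm}
\begin{proof}
Only the ``only if'' part needs a proof, and we may assume that both algebras are in normal
form. Let $\phi : Y \to Y'$ come from a Morita equivalence. By Proposition \ref{prop:mono} it
suffices to show that $\phi(Y_\br) = Y'_\br$.

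The subgroup $\Pi_r \subset \Pi$ generated by reflections is the affine Weyl group of a reduced
root system $\Sigma$. For a suitable origin in $\tilde T$ above $T_\un$, its reflection
hyperplanes are $\{\beta = 2\pi i m\}$, with $\beta \in \Sigma$ and $m \in \Z$. They are the lifts
of the mirrors. If such a hyperplane lifts a pole $\theta_\alpha = 1$, then the zeros
$\theta_\alpha = a_\alpha^{\pm 1}$ have lifts $\{\beta = 2\pi i m \pm 2k\}$ with $k>0$. The same
holds for a pole $\theta_\alpha = -1$ and the zeros $\theta_\alpha = -b_\alpha^{\pm 1}$, and all
lifts of zeros arise in this way. To a lift of a critical mirror we assign $k=0$. These numbers
are $\Pi$-invariant. So they define a parameter $k$ for $\Sigma$, with $k^+$ for even $m$ and
$k^-$ for odd $m$.

We check that $k$ is normal. The roots with nonzero parameter are those proportional to a root
in $R$. In a component of $\Sigma$ they form a union of Weyl group orbits. As $R$ has no
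component $A_1$, the first and third conditions hold, and on a component $C_2$ either $k=0$ or
$R$ contains $\{\pm e_1, \pm e_2, \pm e_1 \pm e_2\}$. In the last case there are two
possibilities, according to whether the divisors $\theta_{e_i} = -1$ are mirrors. If they are,
the long roots are $\beta = \pm 2e_i$, with $k^+_\beta + k^-_\beta = \log\max(q_0,q_2)$, and the
short roots have $2k_\alpha = \log q_1$. If they are not, then $q_0 = q_2$, the short roots
$\alpha = \pm e_i$ have $2k_\alpha = \log q_0$, and the long roots have $2k_\beta = \log q_1$.
In both cases the second condition says that $q_1 = \max(q_0,q_2)$, which holds in normal form.

We have $\tilde T/\Pi_r = Y_\Sigma \times \mf t_0$, where $\mf t_0$ is the common kernel of the
roots. The part of this space above $Y^\circ$ is simply connected and $\Pi/\Pi_r$ acts freely on
it, so it is the universal cover of the manifold $Y^\circ$. Hence $\phi$ lifts to these covers,
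equivariantly for an isomorphism $\Pi/\Pi_r \cong \Pi'/\Pi'_r$. Choose a subgroup of finite index
which on both sides acts by translations of the second factor only. Dividing by it and extending
as in Lemma \ref{lem:lift}, we obtain an isomorphism of varieties
\[
Y_\Sigma \times T_0 \to Y_{\Sigma'} \times T'_0
\]
above $\phi$, where $T_0$ and $T'_0$ are complex tori. The fibres of the projection to $T_0$ are
the common level sets of the invertible regular functions. So fibres are mapped to fibres.

The preimages of $Y_\crit$ and $Y_\br$ are $\{\Delta_k = 0\} \times T_0$ and
$\{\Delta_0 = 0\} \times T_0$. By \eqref{eq:crit} the map on each fibre satisfies \eqref{eq:phi}.
Proposition \ref{prop:disc} shows that $\phi(Y_\br) = Y'_\br$.
\end{proof}

\section{Hecke algebras from Bushnell--Kutzko types}\label{sec:types}

A type $(J,\lambda)$ for $\fs$ gives an equivalence $\Phi_\fs = \Hom_J(\lambda,-)$ from
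$\Rep(G)^\fs$ to the modules of an algebra $\cH(G,J,\lambda)$, which inherits an involution and a
trace from $G$ \cite{BuKu,BHK}. A \emph{Hecke model} for $\fs$ is such a type together with a
$*$-isomorphism from a twisted affine Hecke algebra $\cH_\fs$ onto $\cH(G,J,\lambda)$, which
preserves the traces up to a positive factor.

Extending \cite{Mor,AFMO1,AFMO2}, Nie \cite[Theorem 1.1 and \S 5]{Nie2} gives, for every $G$ and
$\fs$, a type and an isomorphism of its Hecke algebra with an algebra
$\cH^\af \rtimes \C[\Omega,\natural]$. There $W^e$ is a crystallographic group, $\natural$ is
unitary, and the $N_w$ are supported on distinct double cosets $J n_w J$, where $n_w$ represents
$w$. Such an isomorphism yields a Hecke model, by an argument from \cite[\S 4]{Sol1}. The
supports show that it preserves the traces up to a factor, and that the adjoint $N_w^\dagger$
coming from $G$ is a multiple of $N_{w^{-1}}$. The parameters are positive because $N_s$ has
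trace zero, and we normalize them as in Section \ref{sec:AHA}. The quadratic relation forces
$N_s^\dagger = N_s$. The numbers $N_\omega^\dagger N_\omega$ form a positive character of
$\Omega$, which is removed by rescaling the $N_\omega$. Lastly, $\natural$ is a coboundary on a
subgroup of finite index, because the algebra has finite dimensional modules.

\begin{thm}\label{thm:group}
Suppose that $\fs$ has a Hecke model $\cH_\fs$. Let $\cH$ be a twisted affine Hecke algebra and
let $\Phi : \Rep(G)^\fs \to \Mod(\cH)$ be an equivalence.
\enuma{
\item If $\Phi$ preserves temperedness, then it is the composition of $\Phi_\fs$ with the functor
induced by a standard isomorphism $\cH_\fs \to \cH$. It matches the irreducible unitary
representations and, up to a constant factor, the Plancherel measures.
\item If $\cH$ and $\cH_\fs$ have no components of type $\tilde A_1$ or $\tilde C_2$, then
$\cS(G)^\fs$ is Morita equivalent to $\cS(\cH)$ and $C_r^*(G)^\fs$ is Morita equivalent to
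$C_r^*(\cH)$.}
\end{thm}
\begin{proof}
By \cite{BHK}, $\Phi_\fs$ preserves temperedness and, up to a constant factor, Plancherel
measures. By \cite[Theorem 1.1]{Ciu}, the equivalence defined by a type matches the irreducible
unitary representations whenever the Hecke algebra of the type is $*$-isomorphic to a twisted
affine Hecke algebra. So (a) follows from Theorem \ref{thm:rigid}, applied to
$\Phi \circ \Phi_\fs^{-1}$.

In (b), Theorem \ref{thm:class} provides a standard isomorphism $\cH_\fs \to \cH$. Composed with
$\Phi_\fs$ it gives an equivalence which preserves temperedness, and Theorem \ref{thm:ext}
applies to that equivalence.
\end{proof}

Taking for $\cH$ the Hecke model of a block of a second group, we obtain the same conclusions for
equivalences between two Bernstein blocks.

\end{document}
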